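\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cl}[thm]{COROLLARY}
\theoremstyle{definition}
\newtheorem{defn}[thm]{DEFINITION}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathds 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sG}{\mathscr G}
\newcommand{\sM}{\mathscr M}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sP}{\mathscr P}
\newcommand{\sL}{\mathscr L}
\newcommand{\rev}{\mathsf r}
\newcommand{\Ch}{\mathsf C}
\newcommand{\dd}{\,{\rm d}}

\title[Operations preserving Fermionic Gaussian states]
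{The structure of all quantum operations that preserve Gaussian states
on finite Fermion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sA$ be the CAR algebra over a finite dimensional Hilbert space. Carlen has
determined the one-to-one linear maps on its gauge invariant part that take gauge
invariant Gaussian states to states of the same kind. We remove the hypothesis that the
map is one-to-one, and we also solve the problem without gauge invariance. Either the
map takes all Gaussian states into one convex family of Gaussian states, or it acts on
covariances by an affine map from a short list. Without gauge invariance the list
includes an exceptional type built from the Hodge star in dimension four. We then decide
exactly which of the affine maps are completely positive. The types that involve a
transposition, previously stated not to be completely positive, are so when certain
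angles are small enough. Without gauge invariance the condition is that the angles sum
to at most $\pi/2$. With it, the condition is an explicit matrix inequality which holds
if the sum is at most $\pi/2$ and fails if the sum exceeds the first zero of the Bessel
function $J_0$; both constants are sharp. We also treat operations that do not preserve
the trace, and determine all semigroups of quantum operations on the even algebra that
preserve Gaussian states.
\end{abstract}

\maketitle

\centerline{Keywords: Quantum operations, Fermions, Gaussian states, complete positivity}
\centerline{Subject Classification Numbers: 46L57, 81V74, 15A86}

\section{Introduction}

A Gaussian state of a Fermion system is determined by its two-point function. Hence a
quantum operation, meaning a completely positive (CP) trace preserving map, that takes
Gaussian states to Gaussian states is described by a map on matrices. Hugenholtz and
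Kadison \cite{HK75} and Wolfe \cite{W75} found the maps that arise from automorphisms,
and Carlen \cite{C26} recently found those that arise from one-to-one linear maps in the
gauge invariant case. In this paper we find all of them, with and without gauge
invariance.

We begin with the setting. Let $\cH_1$ be a complex Hilbert space of dimension $N\geq2$,
let $Z$ be a conjugate linear CAR field over $\cH_1$ acting irreducibly, and let $\sA$ be
the algebra it generates. Density matrices are taken with respect to the normalized
trace $\tau$. Let $V$ be $\cH_1$ regarded as a real Euclidean space of dimension $n=2N$,
and let $J$ be multiplication by $i$ on $V$. Put $c(v)=Z(v)+Z^*(v)$. For an orthonormal
basis $e_1,\dots,e_n$ of $V$ put $c_j=c(e_j)$, so that $c_jc_k+c_kc_j=2\delta_{jk}\one$,
and let $c_I$ be the product of the $c_j$, $j\in I$, in increasing order. The
\emph{even algebra} $\sE$ is spanned by the $c_I$ with $|I|$ even. The \emph{Araki-Wyss
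algebra} $\sG\subset\sE$ is the commutant of the number operator.

For a real skew-symmetric operator $M$ on $V$ define
\begin{equation}\label{rho}
\rho_M=\sum_{|I|\ {\rm even}}{\rm Pf}(M_I)\,i^{|I|/2}c_I\ .
\end{equation}
In a basis that brings $M$ to $2\times2$ block form, with $\mu_j=M_{2j-1,2j}$, this is
\begin{equation}\label{prod}
\rho_M=\prod_{j=1}^N(\one+i\mu_jc_{2j-1}c_{2j})\ .
\end{equation}
Thus $\rho_M$ is a density matrix exactly when $\|M\|\leq1$, and it is then the
\emph{Gaussian state} with \emph{covariance} $M$. It is gauge invariant when $M$ commutes
with $J$. In that case $M=J(\one-2Q)$, where the \emph{symbol} $Q$ belongs to
$\sQ=\{Q:0\leq Q\leq\one\}$, and we also write $\sigma_Q$ for the state. The Gaussian
states span $\sE$, and the gauge invariant ones span $\sG$; see \cite{AW64} and
\cite[Theorem 1.9]{C26}.

We treat two settings together. In the \emph{general setting}, $\sM=\sE$ and $\cV$ is the
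space of all real skew operators on $V$. In the \emph{gauge invariant setting}, $\sM=\sG$,
$\cV$ consists of the skew operators commuting with $J$, and ``Gaussian state'' means
gauge invariant Gaussian state.

\begin{defn}
A linear map $\Phi$ on $\sM$ is \emph{Gaussian preserving} if it takes each Gaussian state
to a Gaussian state. Its \emph{covariance map} $\gamma$ is defined by
$\Phi(\rho_M)=\rho_{\gamma(M)}$. Written in terms of $Q$, this is the \emph{symbol map}.
A \emph{flat} is a set $B+\cF$, where $B\in\cV$ and $\cF\subset\cV$ is a linear space of
operators of real rank at most $2$. We call $\Phi$ \emph{flat} if the range of $\gamma$
lies in a flat.
\end{defn}

A linear map on $\sA$ that preserves Gaussian states leaves $\sM$ invariant. Conversely, a
quantum operation on $\sM$ extends to $\sA$ by composition with the tracial conditional
expectation onto $\sM$. Nothing is lost, therefore, by working on $\sM$ as far as the
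action on Gaussian states is concerned. We do not classify the different extensions to
$\sA$.

A pair $(S,R)$ of operators on $\cH_1$ is \emph{compatible} if $0\leq R\leq\one-SS^*$. For
each such pair, a construction of Evans \cite{E79}, extending \cite{HK75}, gives a quantum
operation $\Phi_{S,R}$ with symbol map $Q\mapsto R+SQS^*$. Fix a complex conjugation on
$\cH_1$, with transpose $Q\mapsto Q^T$. The particle-hole automorphism has the symbol map
$Q\mapsto\one-Q^T$. This leads to four affine maps:
\begin{equation}\label{four}
\begin{aligned}
&{\rm(a)}\quad R+SQS^*\ ,&\qquad&{\rm(b)}\quad R+S(\one-Q^T)S^*\ ,\\
&{\rm(c)}\quad R+SQ^TS^*\ ,&&{\rm(d)}\quad R+S(\one-Q)S^*\ .
\end{aligned}
\end{equation}
Dierckx, Fannes and Pogorzelska \cite{DFP08} asserted that every symbol map is of one of
these kinds. Carlen refuted this with operations that make a binary measurement and then
prepare one of two states \cite[Theorem 1.19]{C26}. His structure theorem
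\cite[Theorem 1.20]{C26} shows that the list is complete for one-to-one maps. He asked for
a necessary and sufficient condition for the symbol map to be affine, and raised the
problem without gauge invariance. Our first result says that his counterexamples are the
only ones.

\begin{thm}\label{GIG}
Let $\Phi$ be any Gaussian preserving linear map on $\sG$. Then exactly one of the
following holds.

\smallskip\noindent{\it(1)} $\Phi$ is flat. There are $Q_0,Q_1\in\sQ$ with $Q_1-Q_0$ of
rank one, and a self-adjoint $E\in\sG$, such that
\begin{equation}\label{binary}
\Phi(X)=\tau\bigl((\one-E)X\bigr)\sigma_{Q_0}+\tau(EX)\sigma_{Q_1}\ .
\end{equation}
Such a map is CP if and only if these data can be chosen with $0\leq E\leq\one$.

\smallskip\noindent{\it(2)} The symbol map is one of the maps \eqref{four}, for a
compatible pair $(S,R)$ with ${\rm rank}\,S\geq2$. All of these maps occur.
\end{thm}

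\begin{cl}\label{AFF}
The symbol map fails to be affine if and only if $\Phi$ has the form \eqref{binary} with
$E$ outside the span of $\one$ and the operators $Z^*(\psi)Z(\phi)$. In particular, it is
affine whenever the range of $\Phi$ has dimension at least $3$.
\end{cl}

Without gauge invariance a new type appears. We write $A^\top$ for the real transpose, and
$*$ for the Hodge star on skew $4\times4$ matrices.

\begin{thm}\label{GEN}
Let $\Phi$ be any Gaussian preserving linear map on $\sE$. If $\Phi$ is not flat, then
$\gamma$ is affine and has one of the forms
\begin{align*}
\gamma(M)&=B+AMA^\top&&\text{(direct type)},\\
\gamma(M)&=B-AMA^\top&&\text{(reflected type)},\\
\gamma(M)&=B+A\,\bigl(*(A_1MA_1^\top)\bigr)A^\top&&\text{(Hodge type)}.
\end{align*}
In the first two cases $A$ is a real operator on $V$ of rank at least $4$. In the third,
$A:\R^4\to V$ and $A_1:V\to\R^4$ have rank $4$.

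Conversely, each map of these forms that takes the unit ball of $\cV$ into itself is the
covariance map of a unique Gaussian preserving map. So is $M\mapsto\gamma(M)$ for every
positive trace preserving $\Phi$ whose range lies in the span of $\{\rho_M:M\in B+\cF\}$
for some flat $B+\cF$.
\end{thm}

The flats are easy to list. Planes that meet pairwise in lines either share a line or lie
in one three dimensional space. Hence, viewing skew operators as bivectors, $\cF$ lies in
$u\wedge V$ for a vector $u$, or in $\Lambda^2W$ with $\dim W=3$. By the last statement of
Theorem~\ref{GEN}, the flat quantum operations are simply all quantum operations with
range in the corresponding spans.

It remains to decide which of the affine maps are CP. In \eqref{four}, types (a) and (b)
always are. For types (c) and (d), define angles $\theta_1,\dots,\theta_N\in[0,\pi/2]$ by
letting the numbers $\cos^2\theta_j$ be the eigenvalues of
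\begin{equation}\label{angles}
\lim_{\epsilon\downarrow0}\ \bigl(\one-S^*(R+SS^*+\epsilon)^{-1}S\bigr)
\bigl(\one-S^*(\one-R+\epsilon)^{-1}S\bigr)\ .
\end{equation}
Let $\kappa=2.4048\dots$ be the first positive zero of the Bessel function $J_0$.

\begin{thm}\label{CPGIG}
Let $(S,R)$ be compatible, with ${\rm rank}\,S\geq2$. The map on $\sG$ of type {\rm(c)} or
{\rm(d)} is CP if and only if all $\theta_j<\pi/2$ and, for $1\leq k<N$,
\begin{equation}\label{matrix}
\Bigl[(-1)^{|I\setminus K|}\prod_{j\in I\triangle K}\tan\theta_j\Bigr]_{|I|=|K|=k}\ \geq\ 0\ ,
\end{equation}
where $I,K\subset\{1,\dots,N\}$. It is CP if $\sum_j\theta_j\leq\pi/2$, and it is not CP if
$\sum_j\theta_j>\kappa$. The constant $\pi/2$ cannot be increased for any $N$, and $\kappa$
cannot be replaced by a smaller constant independent of $N$.
\end{thm}

This corrects the clause of \cite[Theorem 1.20]{C26} which says that one-to-one maps of
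types (c) and (d) are not CP. Take $N=2$, $S=s\one$ and $R=\frac12(1-s^2)\one$ with
$0<s\leq1$. These maps are one-to-one, and $\theta_1=\theta_2=2\arctan s$, so they are CP
exactly when $s\leq\sqrt2-1$. This case can be checked by hand. Only the block from
one-particle states to one-particle states is in question. For type (d) it is proportional
to the qubit map that multiplies the Bloch vector by $-2s^2/(1+s^4)$, which is CP exactly
when $2s^2/(1+s^4)\leq1/3$. The classification of semigroups in \cite{C26} is unaffected,
since maps near the identity are of type (a).

In the general setting the criterion is a single scalar inequality. Call $\Phi$
\emph{faithful} if $\|\gamma(M)\|<1$ whenever $\|M\|\leq1$. Then the function
\begin{equation}\label{ratio}
M\mapsto\frac{\det(\one+\gamma(M)^2)}{\det(\one+M^2)}
\end{equation}
tends to infinity at the boundary of the unit ball of $\cV$, so it has a critical point
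$M_*$ inside. Put
\begin{equation}\label{PP}
P=(\one+M_*^2)^{1/2}\ ,\qquad P_1=(\one+\gamma(M_*)^2)^{1/2}\ .
\end{equation}
For the direct and reflected types, let $b_1\geq b_2\geq\cdots$ be the singular values of
$P_1^{-1}AP$. For the Hodge type, let them be the four singular values of
$(\det A_0)^{1/2}P_1^{-1}AA_0^{-1}$, where $A_0=(A_1P^2A_1^\top)^{1/2}$. When $B=0$ one may
take $M_*=0$, and then $P=P_1=\one$.

\begin{thm}\label{CPGEN}
Let $\Phi$ be a faithful Gaussian preserving map on $\sE$ that is not flat.

\smallskip\noindent{\it(1)} If $\Phi$ is of direct type, it is CP if and only if
\begin{equation}\label{direct}
(b_1-1)\prod_{j\geq2}(1+b_j)\leq(b_1+1)\prod_{j\geq2}(1-b_j)\ .
\end{equation}

\noindent{\it(2)} If $\Phi$ is of reflected or Hodge type, it is CP if and only if
\begin{equation}\label{arctan}
\sum_j\arctan b_j\leq\frac\pi2\ .
\end{equation}

\noindent A map that is not faithful is CP if and only if the faithful maps with
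covariance maps $\lambda\gamma$, $0<\lambda<1$, are all CP.
\end{thm}

The Gaussian channels of Bravyi \cite{B05} have covariance maps $B+AMA^\top$ with
$\|A\|\leq1$. They do not exhaust even the direct type. For example, $B=0$ and
$A={\rm diag}(2,\frac1{10},\frac1{10},\frac1{10})$ satisfy \eqref{direct}, and here $\gamma$
determines $A$ up to sign.

Theorems~\ref{GIG} and \ref{GEN} are proved in Section~\ref{STRUCT}, and
Theorems~\ref{CPGIG} and \ref{CPGEN} in Section~\ref{CP}. Section~\ref{POST} extends the
classification to CP maps that preserve Gaussian states only up to normalization.
Section~\ref{SEMI} determines the Gaussian preserving semigroups on $\sE$, the counterpart
without gauge invariance of \cite[Theorem 4.3]{C26}. Appendix~\ref{LIN} proves a lemma of
linear algebra.

We close the introduction with some words on related work. As in \cite{W75,DFP08,C26}, our
starting point is that $\rho_M$ is affine along certain lines. Geometrically, we are
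studying linear maps that preserve the cone over a Grassmannian or the cone of pure
spinors. The invertible ones are classical \cite{We64,BGL}, and linear embeddings are
classified, with few exceptions, in \cite{PT26}. The difficulty here is that the maps may
have kernels. To deal with it we use the fact that these cones lie on many quadrics of
small rank, a fact exploited for other purposes in \cite{KPRS,ST}. The normal form in
Section~\ref{CP} adapts the method of minimizing a determinant from \cite{Gu04,VDD03}, and
formula \eqref{choi1} is a relative of the expression of Eisler and Zimbor\'as \cite{EZ15}
for the partial transpose of a Gaussian state. For Bosons, the linear maps that preserve
Gaussian states were determined by De Palma, Mari, Giovannetti and Holevo \cite{DMGH}.

\section{Proof of the structure theorems}\label{STRUCT}

\subsection{Gaussian states as exponentials}

The operators $i^{|I|/2}c_I$, $|I|$ even, are self-adjoint and orthonormal for $\tau$.
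Sending them to the monomials $e_I$ identifies the self-adjoint part of $\sE$ with the even
part of the real exterior algebra of $V$, which is a commutative algebra. Write $x_k$ for
the component of degree $k$ of $x$. The trace becomes $x\mapsto x_0$, and the trace inner
product becomes the standard one, $(x,y)$. We identify a skew operator $M$ with the bivector
$\omega=\sum_{j<k}M_{jk}e_j\wedge e_k$. Then $M\mapsto AMA^\top$ is $\Lambda^2A$, and
\eqref{rho} reads $\rho_M=e^\omega$. Bivectors are denoted by lower case letters, and their
products and exponentials are always exterior ones.

A bivector $p$ is \emph{simple} if $p^2=0$, or equivalently if its rank is at most $2$. The
simple elements of $\cV$ are the $u\wedge v$ in the general setting, and the $t\,u\wedge Ju$,
$t\in\R$, in the gauge invariant one. Every element of $\cV$ is a sum of simple elements.
For simple $p$,
\begin{equation}\label{line}
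e^{\omega+tp}=e^\omega(1+tp)\ .
\end{equation}
Let $\cS$ be the self-adjoint part of $\sM$. It is spanned by the products of simple elements
of $\cV$, and also by the $e^\omega$ with $\omega$ in any non-empty open subset of $\cV$.
From now on, simple elements are taken in $\cV$.

Let $p,q$ be simple with $pq\neq0$. Their planes $U_p,U_q$ span a four dimensional space
$U$. On $\cV_U=\cV\cap\Lambda^2U$ define a symmetric form by $xy=\langle x,y\rangle pq$. It
is non-degenerate and indefinite: in the general setting it is the Pfaffian, and in the
gauge invariant setting it is the determinant on Hermitian $2\times2$ matrices, up to
constants. Its null vectors are the simple elements of $\cV_U$, and they span $\cV_U$.

If $L$ is a linear map on $\cV$ that takes simple elements to simple elements, we call a
pair $p,q$ of simple elements \emph{regular} for $L$ if $(Lp)(Lq)\neq0$.

\begin{lm}\label{FOUR}
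{\it(1)} If $\xi\in\cV$ and $\xi x=0$ for all $x\in\cV_U$, then $\xi=0$.

\noindent{\it(2)} Let $p,q$ be regular for $L$. Then $pq\neq0$. If $U$ and $U'$ are the spaces
defined by $p,q$ and by $Lp,Lq$, then $L$ maps $\cV_U$ bijectively onto $\cV_{U'}$, and
\begin{equation}\label{simil}
(Lx)(Ly)=\langle x,y\rangle(Lp)(Lq)\qquad\text{for }x,y\in\cV_U\ .
\end{equation}
\end{lm}

\begin{proof}
(1) The equations $\xi p=\xi q=0$ say that $\xi$ lies in $U_p\wedge V$ and in $U_q\wedge V$.
Hence $\xi\in\cV_U$, where the form is non-degenerate.

(2) If $pq=0$, then $p+q$ is simple, and $(Lp+Lq)^2=0$ contradicts regularity. Each coordinate
of $x\mapsto(Lx)^2$ is a quadratic form on $\cV_U$ that vanishes on the null cone, and so is a
multiple of $\langle x,x\rangle$. This gives \eqref{simil}, which shows that $L$ is one-to-one
on $\cV_U$. Given a simple $x\neq0$ in $\cV_U$, choose a simple $y\in\cV_U$ with
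$\langle x,y\rangle=1$. Then $(Lx)(Ly)=(Lp)(Lq)$, so the plane of $Lx$ lies in $U'$. Thus
$L\cV_U\subset\cV_{U'}$, and the dimensions agree.
\end{proof}

\subsection{A dichotomy and a rigidity lemma}

The next lemma replaces the hypothesis that $\Phi$ is one-to-one. We allow a normalizing
factor, which will be needed later.

\begin{lm}\label{DICH}
Let $T$ be a linear map on $\cS$ such that $Te^\omega=m(\omega)e^{\gamma(\omega)}$, with
$m(\omega)>0$, for all $\omega$ in a non-empty open set $\cO\subset\cV$. Then each derivative
$D\gamma_\omega$, $\omega\in\cO$, takes simple elements to simple elements. Moreover, either
$\gamma(\cO)$ lies in a flat, or $D\gamma_\omega$ has a regular pair for some $\omega\in\cO$.
\end{lm}

\begin{proof}
Since $m$ and $m\gamma$ are polynomials, $\gamma$ is smooth on $\cO$. Define a symmetric
bilinear form with values in $\Lambda^4V$, and a polynomial on $\cV\times\cV$, by
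$$
\beta(x,y)=x_0y_4+x_4y_0-x_2y_2\ ,\qquad h(\omega,\omega')=\beta(Te^\omega,Te^{\omega'})\ .
$$
On $\cO\times\cO$,
\begin{equation}\label{h}
h(\omega,\omega')=\tfrac12m(\omega)m(\omega')\bigl(\gamma(\omega)-\gamma(\omega')\bigr)^2\ .
\end{equation}
Hence $h(\omega,\omega)=0$ for all $\omega\in\cV$. Differentiating \eqref{h} once in each
argument at $\omega'=\omega\in\cO$ gives
\begin{equation}\label{hder}
\beta\bigl(T(e^\omega x),T(e^\omega y)\bigr)=-m(\omega)^2D\gamma_\omega(x)D\gamma_\omega(y)
\qquad\text{for }x,y\in\cV\ .
\end{equation}
For $x=y=p$ simple, the left side is the coefficient of $t^2$ in $h(\omega+tp,\omega+tp)$, by
\eqref{line}. So it vanishes, and $D\gamma_\omega(p)$ is simple.

Suppose that $h=0$ identically, and fix $\omega_0\in\cO$. By \eqref{h}, the bivectors
$\gamma(\omega)-\gamma(\omega_0)$ and their differences have square zero. All their pairwise
products therefore vanish, so their span consists of simple elements, and $\gamma(\cO)$ lies
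in a flat.

Otherwise, let $k\geq1$ be the least integer for which there are $\omega\in\cV$ and simple
$p_1,\dots,p_k$ with $h(\omega,\omega+p_1+\dots+p_k)\neq0$. For $s,t\in\R^k$ put
$$
H(s,t)=h\Bigl(\omega+\sum_is_ip_i\,,\ \omega+\sum_it_ip_i\Bigr)\ .
$$
By \eqref{line}, $H$ is affine in each of its $2k$ variables. By the minimality of $k$, it
vanishes whenever $s_i=t_i$ for some $i$. Therefore
$$
H(s,t)=\Omega\prod_{i=1}^k(t_i-s_i)\ ,\qquad0\neq\Omega\in\Lambda^4V\ .
$$
Since $H$ is symmetric, $k$ is even. Choose $I$ with $\Omega_I\neq0$. The coefficient of $e_I$
in $\beta(x,y)$ involves only the eight coordinates of $x$ indexed by even subsets of $I$.
Hence, as $t$ varies, the functions $s\mapsto H_I(s,t)$ span a space of dimension at most $8$.
But the functions $s\mapsto\prod_i(t_i-s_i)$ span a space of dimension $2^k$. It follows that
$k=2$.

The coefficient of $s_1t_2$ in $H$ now gives
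$\beta(T(e^\omega p_1),T(e^\omega p_2))=-\Omega\neq0$. The left side is a polynomial in
$\omega$, so it is non-zero at some point of $\cO$. There $p_1,p_2$ is a regular pair, by
\eqref{hder}.
\end{proof}

\begin{lm}\label{RIGID}
Let $T$ be a linear map on $\cS$ such that $Te^\omega=m(\omega)e^{\gamma(\omega)}$ for
$\omega$ near $0$, with $m(0)=1$, $Dm_0=0$ and $\gamma(0)=0$. If $L=D\gamma_0$ has a regular
pair, then $Te^\omega=e^{L\omega}$ for all $\omega\in\cV$.
\end{lm}

\begin{proof}
The hypotheses give $T1=1$ and $T\omega=L\omega$. We show by induction on $k\geq2$ that for
simple $p_1,\dots,p_k$, the components
$$
\nu=\bigl(T(p_1\cdots p_k)\bigr)_0\quad{\rm and}\quad\xi=\bigl(T(p_1\cdots p_k)\bigr)_2
$$
vanish. The simple elements are the image of a vector space under a polynomial map, so regular
pairs are dense among pairs of simple elements. We may therefore assume that $p_1,p_2$ is
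regular. Let $U,U'$ be as in Lemma~\ref{FOUR}.

Put $x(t)=T\prod_i(1+t_ip_i)$. By the inductive hypothesis, which is empty for $k=2$,
$$
x_0=1+\nu\,t_1\cdots t_k\ ,\qquad x_2=\sum_it_iLp_i+\xi\,t_1\cdots t_k\ .
$$
Also, $x_4$ is affine in each $t_i$ and has no constant or linear terms. Since $x(t)$ is a
multiple of an exponential for small $t$, we have the polynomial identity
\begin{equation}\label{wick}
2x_0x_4=x_2^2\ .
\end{equation}
The monomial $t_1^2t_2\cdots t_k$ does not occur on the left, and hence $(Lp_1)\xi=0$.

Now $\xi$ depends on $p_1,p_2$ only through their product. For each simple $p\neq0$ in $\cV_U$
there is a simple $q\in\cV_U$ with $pq=p_1p_2$, and this pair is regular too. Therefore
$(Lp)\xi=0$ for all such $p$. So $\xi$ annihilates $L\cV_U=\cV_{U'}$, and $\xi=0$ by
Lemma~\ref{FOUR}. The right side of \eqref{wick} is then a non-zero polynomial of degree $2$.
If $\nu\neq0$, the left side has degree at least $k+2$. Hence $\nu=0$, which completes the
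induction.

It follows that $m(\omega)=1$ and $\gamma(\omega)=L\omega$ near $0$. The identity
$Te^\omega=e^{L\omega}$ is polynomial, so it holds everywhere.
\end{proof}

The remaining ingredient is linear algebra, and is proved in Appendix~\ref{LIN}.

\begin{lm}\label{LINEAR}
Let $L$ be a linear map on $\cV$ that takes simple elements to simple elements and has a
regular pair. In the general setting, $L$ is the linear part of one of the three maps in
Theorem~\ref{GEN}. In the gauge invariant setting, identify $\cV$ with the Hermitian operators
on $\cH_1$. Then $L(X)=\pm SXS^*$ or $L(X)=\pm SX^TS^*$, with ${\rm rank}\,S\geq2$.
\end{lm}

\subsection{Proof of Theorems~\ref{GIG} and \ref{GEN}}

\begin{proof}
Since $\Phi$ is Gaussian preserving, it maps $\cS$ into itself. Apply Lemma~\ref{DICH} on the
open unit ball, with $m=1$. If $\Phi$ is not flat, then $L=D\gamma_{\omega_0}$ has a regular
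pair for some $\omega_0$. The map $y\mapsto e^{-\gamma(\omega_0)}\Phi(e^{\omega_0}y)$ satisfies
the hypotheses of Lemma~\ref{RIGID}. Hence $\gamma$ is affine with linear part $L$, and
Lemma~\ref{LINEAR} gives its form. In the gauge invariant setting, the requirement that the
images of $Q=0$ and $Q=\one$ lie in $\sQ$ puts the symbol map in one of the forms
\eqref{four}, with $(S,R)$ compatible. Its range is not contained in a line, because
${\rm rank}\,S\geq2$.

For the converse statements, consider four linear maps: the homomorphism $\Lambda A$ of
exterior algebras; multiplication by $e^B$; the map that is $(-1)^k$ in degree $2k$; and, over
$\R^4$, the map that is $*$ in degree $2$ and the identity in degrees $0$ and $4$. They take
$e^\omega$ to $e^{(\Lambda^2A)\omega}$, $e^{B+\omega}$, $e^{-\omega}$ and $e^{*\omega}$,
respectively. Their compositions realize all the affine maps listed, and uniqueness holds
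because the Gaussian states span $\sM$. Next, by \eqref{line}, the span of the $e^{B+p}$,
$p\in\cF$, consists of the elements $e^B(a+p)$. Those of trace one are the $e^{B+p}$
themselves. So every density matrix in this span is Gaussian, which proves the last statement
of Theorem~\ref{GEN}.

Finally, let $\Phi$ be flat in the gauge invariant setting. A linear space of Hermitian
operators of rank at most one has dimension at most one, so the symbol map takes values in a
line. If it is constant, \eqref{binary} holds with $E=0$. Otherwise the line meets $\sQ$ in a
segment with endpoints $Q_0\neq Q_1$, and the symbol map is $Q_0+f(Q)(Q_1-Q_0)$. Here $f(Q)$ is
a real linear functional of $\sigma_Q$, say $\tau(E\sigma_Q)$. By \eqref{line}, formula
\eqref{binary} holds on Gaussian states, and hence on $\sG$. If $\Phi$ is positive and
$\rho\in\sG$ is any density matrix, the symbol of $\Phi(\rho)$ lies in $\sQ$, hence in the
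segment. Thus $0\leq\tau(E\rho)\leq1$, and so $0\leq E\leq\one$. Conversely, for such $E$ the map
\eqref{binary} is CP.
\end{proof}

Corollary~\ref{AFF} follows. Indeed, the affine functions of $Q$ are the expectations in
$\sigma_Q$ of the operators in the stated span, and these expectations determine the operator.

\section{Complete positivity}\label{CP}

In this section products are operator products.

\subsection{A normal form}

For $K\in\cV$ with $\|K\|<1$, we call the map $X\mapsto\rho_K^{1/2}X\rho_K^{1/2}$ a
\emph{filter}. It is CP, and its inverse is a multiple of the filter of $-K$. The following
formula is standard (compare \cite{B05}), and we include the short proof.

\begin{lm}\label{FILTER}
Let $K,M\in\cV$ have norm less than $1$, and put $P=(\one+K^2)^{1/2}$. Then
$\rho_K^{1/2}\rho_M\rho_K^{1/2}$ is a positive multiple of the Gaussian state $\rho_{M'}$, where
$$
M'=P^{-1}(K+M)(\one-KM)^{-1}P=K+PM(\one-KM)^{-1}P\ .
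$$
In particular, the derivative of $M\mapsto M'$ at $0$ is $X\mapsto PXP$.
\end{lm}

\begin{proof}
Extend $c$ linearly to the complexification of $V$. By \eqref{prod},
$\rho_M^{s}c(v)\rho_M^{-s}=c(g_M^sv)$ for real $s$, where $g_M=(\one+iM)(\one-iM)^{-1}>0$. We have
$g_K^{\pm1/2}=P^{-1}(\one\pm iK)$, and therefore
$$
g_K^{\pm1/2}(\one\pm iM)=(\one\pm iM')P^{-1}(\one-KM)\ .
$$
Hence
\begin{equation}\label{congr}
g_K^{1/2}g_Mg_K^{1/2}=(\one+iM')(\one-iM')^{-1}\ .
\end{equation}
The left side is positive definite, so the real operator $M'$ is skew and has norm less than
$1$. It commutes with $J$ if $K$ and $M$ do. Finally,
$\rho_{M'}^{-1}\rho_K^{1/2}\rho_M\rho_K^{1/2}$ commutes with every $c(v)$, and so is a scalar.
\end{proof}

By continuity, for all $\|K\|,\|M\|\leq1$ the operator $\rho_K^{1/2}\rho_M\rho_K^{1/2}$ is a
non-negative multiple of a Gaussian state.

\begin{lm}\label{NORMAL}
In either setting, let $\Phi$ be Gaussian preserving, faithful and not flat, and let $L$ be the
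linear part of $\gamma$. Let $M_*$ be a critical point of \eqref{ratio}, let
$\sigma=\Phi(\rho_{M_*})$, and define $P,P_1$ by \eqref{PP}. Then
$$
\widetilde\Phi(X)=\sigma^{-1/2}\Phi\bigl(\rho_{M_*}^{1/2}X\rho_{M_*}^{1/2}\bigr)\sigma^{-1/2}
$$
is Gaussian preserving and faithful, and its covariance map is the linear map
$M\mapsto P_1^{-1}L(PMP)P_1^{-1}$.
\end{lm}

\begin{proof}
By Lemma~\ref{FILTER}, $\widetilde\Phi(\rho_M)=m(M)\rho_{\tilde\gamma(M)}$ with $m>0$, $m(0)=1$
and $\tilde\gamma(0)=0$. The derivative $D\tilde\gamma_0$ is the stated linear map, which has a
regular pair because $L$ does.

Let $F(X)=\tau(\log\Phi(X))-\tau(\log X)$, and define $\widetilde F$ in the same way from
$\widetilde\Phi$. By \eqref{prod}, $F(\rho_M)$ is one quarter of the logarithm of \eqref{ratio}.
Since $\tau(\log X)=2^{-N}\log\det X$, the function $F$ is invariant under scaling, and
$\widetilde F(X)$ differs from $F(\rho_{M_*}^{1/2}X\rho_{M_*}^{1/2})$ by a constant. Hence $0$
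is a critical point of
$$
\widetilde F(\rho_M)=\log m(M)+\tfrac14\log\det(\one+\tilde\gamma(M)^2)
-\tfrac14\log\det(\one+M^2)\ .
$$
That is, $Dm_0=0$. Lemma~\ref{RIGID} now gives $m=1$ and $\tilde\gamma=D\tilde\gamma_0$.
Faithfulness is preserved because filters are invertible.
\end{proof}

\subsection{Proof of Theorem~\ref{CPGEN}}

Let $\rev$ be the $*$-anti-automorphism of $\sE$ that reverses the order of products of the
$c_j$. Thus $\rev(c_I)=(-1)^{|I|/2}c_I$ and $\rev(\rho_M)=\rho_{-M}$, and $\rev$ preserves $\sG$.
For non-negative numbers $b_1,\dots,b_n$, let $\Phi_b(c_I)=\bigl(\prod_{j\in I}b_j\bigr)c_I$. Its
covariance map is $M\mapsto DMD$, where $D={\rm diag}(b_j)$.

Let $\{x_a\}$ be a self-adjoint $\tau$-orthonormal basis of $\sM$, and for a linear map $\Psi$ on
$\sM$ put $\Ch(\Psi)=\sum_ax_a\otimes\Psi(x_a)$. On each matrix block of $\sM$, the sum
$\sum_ax_a\otimes x_a$ is a positive multiple of $\sum_{j,k}E_{kj}\otimes E_{jk}$, where the
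$E_{jk}$ are matrix units. Also, $\rev$ differs from the blockwise transpose by a
$*$-automorphism. Hence Choi's criterion \cite{Ch75} takes the form
\begin{equation}\label{choi}
\Psi\circ\rev\ \text{ is CP}\quad\Longleftrightarrow\quad\Ch(\Psi)\geq0\ .
\end{equation}
Realize $\sE\otimes\sE$ in the CAR algebra of $2N$ modes, with generators
$c_1,\dots,c_n,d_1,\dots,d_n$. For $|I|$ even, $i^{|I|}c_Id_I=\prod_{j\in I}c_jd_j$. The
operators $s_j=-ic_jd_j$ are commuting self-adjoint unitaries, and all $2^n$ patterns of signs
occur in their joint spectrum. Therefore
\begin{align}
\Ch(\Phi_b)&=\tfrac12\prod_j(\one+ib_js_j)+\tfrac12\prod_j(\one-ib_js_j)\ ,\label{choi1}\\
\Ch(\Phi_b\circ\rev)&=\tfrac12\prod_j(\one+b_js_j)+\tfrac12\prod_j(\one-b_js_j)\ .\label{choi2}
\end{align}

\begin{proof}[Proof of Theorem~\ref{CPGEN}]
Complete positivity is unchanged when $\Phi$ is composed on either side with filters, or with
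the automorphisms induced by orthogonal transformations of $V$. By Lemma~\ref{NORMAL} and the
singular value decomposition, we may thus assume that a map of direct type is $\Phi_b$, and that
one of reflected type is $\Phi_b\circ\rev$. In both cases $b_1b_2\leq1$, because the unit ball
is preserved.

\emph{Direct type.} We must decide when \eqref{choi2} is non-negative for all signs. If
$b_1\leq1$, this is so, and \eqref{direct} holds. If $b_1>1$, then $b_j<1$ for $j\geq2$. By
symmetry take $s_1=-1$. The condition becomes
$$
(b_1-1)\prod_{j\geq2}(1+s_jb_j)\leq(b_1+1)\prod_{j\geq2}(1-s_jb_j)\ .
$$
The worst case is $s_j=1$ for all $j\geq2$, which is \eqref{direct}.

\emph{Reflected type.} Put $\alpha_j=\arctan b_j<\pi/2$. By \eqref{choi1}, the condition is that
$\cos(\sum_js_j\alpha_j)\geq0$ for all signs. This follows from \eqref{arctan}. Conversely, pass
from $-\sum_j\alpha_j$ to $\sum_j\alpha_j$ by changing one sign at a time. Each step is shorter
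than $\pi$, and so cannot cross an interval on which the cosine is negative. Both endpoints
therefore lie in one component of $\{\cos\geq0\}$, which must be $[-\pi/2,\pi/2]$.

\emph{Hodge type.} Write $A_1P=A_0O$, where $OO^\top=\one$. For skew $4\times4$ matrices $Y$ we
have $*(A_0YA_0)=(\det A_0)A_0^{-1}(*Y)A_0^{-1}$, and $*$ commutes with the action of $SO(4)$. So
Lemma~\ref{NORMAL} and the singular value decomposition reduce the covariance map to
$M\mapsto D(*M_{(4)})D$, where $M_{(4)}$ is the upper left $4\times4$ block. Again
$b_1b_2\leq1$. This map factors through the conditional expectation onto the even algebra
generated by $c_1,\dots,c_4$, so we may assume that $n=4$.

Then $\sE$ has two blocks, with central projections
$\Pi_\pm=\frac12(\one\mp c_1c_2c_3c_4)$. In degree $2$ the Hodge star is multiplication by
$\Pi_+-\Pi_-$. Hence our map equals $\Phi_b$ on $\sE\Pi_+$ and $\Phi_b\circ\rev$ on $\sE\Pi_-$.
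Conjugation by $c_1$ exchanges the blocks and commutes with $\Phi_b$ and $\rev$. So the map is CP
if and only if both $\Phi_b$ and $\Phi_b\circ\rev$ are CP.

It remains to see that \eqref{arctan} implies \eqref{direct} when $b_1>1$. The function
$\phi(t)=\log\frac{1+\tan t}{1-\tan t}$ is increasing and convex on $[0,\pi/4)$, and vanishes at
$0$, so it is superadditive. By \eqref{arctan}, $\sum_{j\geq2}\alpha_j\leq\arctan(1/b_1)<\pi/4$.
Hence $\sum_{j\geq2}\phi(\alpha_j)\leq\phi(\arctan(1/b_1))$, which is \eqref{direct}.

Finally, the map with covariance map $M\mapsto\lambda M$ is CP for $0<\lambda<1$, by
\eqref{choi2}, and it tends to the identity as $\lambda\uparrow1$. Composing it with $\Phi$ proves
the last statement.
\end{proof}

\subsection{Proof of Theorem~\ref{CPGIG}}

For a finite tuple $\theta$ of angles in $[0,\pi/2)$ define
\begin{equation}\label{Xi}
\Xi(\theta)=\frac1{2\pi}\int_0^{2\pi}\bigotimes_j
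\begin{bmatrix}\cos\theta_j&-e^{-i\varphi}\sin\theta_j\\
e^{i\varphi}\sin\theta_j&\cos\theta_j\end{bmatrix}\dd\varphi\ .
\end{equation}
Index the product basis by subsets. Then $\Xi(\theta)$ is $\prod_j\cos\theta_j$ times the direct
sum of the matrices \eqref{matrix}, for $0\leq k\leq N$. Write $\theta'\leq\theta$ if
$0\leq\theta'_j\leq\theta_j$ for all $j$, and put $\Theta=\sum_j\theta_j$.

\begin{lm}\label{BESSEL}
{\it(1)} If $\Xi(\theta)\geq0$, then $\Xi(\theta')\geq0$ for all $\theta'\leq\theta$, and
$\theta_j+\theta_k\leq\pi/2$ for $j\neq k$.

\noindent{\it(2)} If $\Theta\leq\pi/2$, then $\Xi(\theta)\geq0$.

\noindent{\it(3)} If $\Xi(\theta)\geq0$, then $\Theta\leq\kappa$.

\noindent{\it(4)} If $\Theta<\kappa$, then $\Xi(\Theta/N,\dots,\Theta/N)\geq0$ for all large $N$.
\end{lm}

\begin{proof}
(1) Multiplying $\tan\theta_j$ by $r\in[0,1]$ amounts, in \eqref{matrix}, to taking the Schur
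product with the matrix whose $(I,K)$ entry is $r$ if $j\in I\triangle K$, and $1$ otherwise. That
matrix is positive semidefinite. The $2\times2$ principal minors of the block of singletons give
$\tan\theta_j\tan\theta_k\leq1$.

(2) In terms of Pauli matrices, the $j$th factor in \eqref{Xi} is
$\exp(i\theta_j\sigma_j(\varphi))$, where
$\sigma_j(\varphi)=\sigma_j^x\sin\varphi-\sigma_j^y\cos\varphi$. Since
$\sigma_j(\varphi+\pi)=-\sigma_j(\varphi)$,
\begin{equation}\label{cos}
\Xi(\theta)=\frac1{2\pi}\int_0^{2\pi}\cos\Bigl(\sum_j\theta_j\sigma_j(\varphi)\Bigr)\dd\varphi\ .
\end{equation}
The argument of the cosine is self-adjoint and has norm $\Theta$.

(3) Let $x=\sin\varphi$, let $\Ex$ denote the average over $\varphi$, and put
$$
f_\theta(x)=\prod_j(\cos\theta_j+ix\sin\theta_j)\ .
$$
Then $\Ex f_\theta(x)$ is the expectation of $\Xi(\theta)$ in the tensor power of the unit vector
$2^{-1/2}(1,1)$. Call a tuple $\theta$ of any length \emph{good} if $\Ex f_{\theta'}(x)\geq0$ for
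all $\theta'\leq\theta$. By (1), the given tuple is good.

We claim that a good tuple stays good when one entry is split into two non-negative summands. Let
$(\alpha,\alpha',\eta)$ be dominated by the split tuple, where $\eta$ lists the other entries. Then
$(\alpha+\alpha',\eta)$ is dominated by the original tuple, and
$$
f_{(\alpha,\alpha',\eta)}(x)=f_{(\alpha+\alpha',\eta)}(x)
+\sin\alpha\,\sin\alpha'\,(1-x^2)f_\eta(x)\ .
$$
The first term on the right has non-negative average. For the second, use the identity
$$
\Ex\bigl[(1-x^2)f(x)\bigr]=\int_0^1r\,\Ex f(rx)\dd r\ ,
$$
which is checked on monomials from $\Ex x^{2k+2}=\frac{2k+1}{2k+2}\Ex x^{2k}$. For $0\leq r\leq1$,
$f_\eta(rx)$ is a positive multiple of $f_{\eta'}(x)$, where $\tan\eta'_j=r\tan\eta_j$. The tuple
$(0,\eta')$ is dominated by the original one. So the second term also has non-negative average,
and the claim is proved.

Now split each $\theta_j$ into $\ell$ equal parts, multiply all entries by $s\in[0,1]$, and let
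$\ell\to\infty$. We obtain $J_0(s\Theta)=\Ex e^{ixs\Theta}\geq0$ for all $s\in[0,1]$. Since $J_0$
changes sign at $\kappa$, it follows that $\Theta\leq\kappa$.

(4) Put $X=\frac1N\sum_j\sigma_j^x$ and $Y=\frac1N\sum_j\sigma_j^y$. These are contractions with
$\|[X,Y]\|\leq2/N$, and $X^2+Y^2\leq1+2/N$ because the total spin is at most $N/2$. For each fixed
$k$, reordering the factors gives
$$
\Ex(X\sin\varphi-Y\cos\varphi)^{2k}=4^{-k}\binom{2k}k(X^2+Y^2)^k+O(1/N)\ .
$$
Expand the cosine in \eqref{cos} in its power series. By dominated convergence,
$$
\bigl\|\Xi(\Theta/N,\dots,\Theta/N)-J_0\bigl(\Theta(X^2+Y^2)^{1/2}\bigr)\bigr\|\to0\ .
$$
Since $\Theta<\kappa$, the second operator is bounded below by a positive constant for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CPGIG}]
The map of type (d) is $\Phi_{S,R}\circ\rev$, and that of type (c) differs from it by the
particle-hole automorphism. So it suffices to treat $\Phi_{S,R}\circ\rev$ on $\sG$.

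Suppose first that $Q_-=R$ and $Q_+=R+SS^*$ satisfy $0<Q_-$ and $Q_+<\one$, so that $\Phi_{S,R}$ is
faithful. Composing $\Phi_{S,R}$ with filters and automorphisms does not affect whether
$\Phi_{S,R}\circ\rev$ is CP. By Lemma~\ref{NORMAL}, followed by unitary changes of basis at the
input and the output, we reduce its symbol map to
$$
Q\mapsto\tfrac12\one+D(Q-\tfrac12\one)D\ ,\qquad D={\rm diag}(b_1,\dots,b_N)\ ,\quad0\leq b_j<1\ ,
$$
where $D$ has the same rank as $S$.

We show that $\theta_j=2\arctan b_j$. Put $Y_\pm=Q_\pm(\one-Q_\pm)^{-1}$. The operations applied at
the input fix the vacuum and the fully occupied state, up to scalars. Those applied at the output
act on $Y_+$ and $Y_-$ by one and the same congruence. This follows from \eqref{congr}, since $g_M$
restricts to $Q(\one-Q)^{-1}$ on the eigenspace $J=i$. The eigenvalues of $Y_+^{-1}Y_-$ are therefore
those of the reduced map, namely
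$$
\Bigl(\frac{1-b_j^2}{1+b_j^2}\Bigr)^2=\cos^2(2\arctan b_j)\ .
$$
On the other hand, $Y_+^{-1}Y_-$ is similar to
$$
(\one-Q_-)^{-1}(\one-Q_+)Q_+^{-1}Q_-=\bigl(\one-(\one-Q_-)^{-1}SS^*\bigr)
\bigl(\one-Q_+^{-1}SS^*\bigr)\ .
$$
This has the same eigenvalues as \eqref{angles}: conjugate by $S^*$ if $S$ is invertible, and use
continuity otherwise.

The reduced map is the restriction to $\sG$ of $\Phi_{(b_1,b_1,\dots,b_N,b_N)}$, in a basis with
$e_{2j}=Je_{2j-1}$. Its operator $\Ch$ is obtained from \eqref{choi1} by projecting the first tensor
factor onto $\sG$, that is, by averaging over the gauge group of the $c$ variables. The two products
in \eqref{choi1} have the same average. Let $Z_j$ and $Z_j'$ be the annihilation operators of the two
copies, and put $a_j=Z_j^*Z_j'$. Then $c_{2j-1}d_{2j-1}+c_{2j}d_{2j}=2(a_j-a_j^*)$, so that
$$
(\one+b_jc_{2j-1}d_{2j-1})(\one+b_jc_{2j}d_{2j})=(1+b_j^2)\exp\bigl(\theta_j(a_j-a_j^*)\bigr)\ .
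$$
Thus $\Ch$ is a positive multiple of
$$
\frac1{2\pi}\int_0^{2\pi}\prod_j\exp\bigl(\theta_j(e^{i\varphi}a_j-e^{-i\varphi}a_j^*)\bigr)\dd\varphi\ .
$$
The even operator $a_j$ acts on the four dimensional space of the $j$th pair of modes. It vanishes on
the empty and the doubly occupied states, and is a raising operator on the two singly occupied ones.
Hence the last operator is a direct sum of operators $\Xi(\theta')$, where $\theta'$ runs through all
sub-tuples of $\theta$. By \eqref{choi} and Lemma~\ref{BESSEL}(1), the map is CP if and only if
$\Xi(\theta)\geq0$.

For a general compatible pair, follow $\Phi_{S,R}$ by the quantum operation with symbol map
$Q\mapsto(Q+\epsilon)/(1+2\epsilon)$. The result is faithful, and its angles $\theta_j(\epsilon)$ are
given by \eqref{angles} without the limit. The original map is CP if and only if all these
approximations are, that is, if and only if $\Xi(\theta(\epsilon))\geq0$ for all $\epsilon>0$. Both
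factors in \eqref{angles} are positive and decrease as $\epsilon\downarrow0$, and the eigenvalues of a
product of two positive operators are monotone in each factor. So $\theta_j(\epsilon)\uparrow\theta_j$,
and at least two of the $\theta_j$ are positive.

If the map is CP, Lemma~\ref{BESSEL}(1) gives $\theta_j+\theta_k\leq\pi/2$ for $j\neq k$. Hence all
$\theta_j<\pi/2$, and $\Xi(\theta)\geq0$ by continuity. The converse follows from the monotonicity in
Lemma~\ref{BESSEL}(1). This proves the criterion, and parts (2) and (3) of the lemma give the two
bounds.

Every tuple in $[0,\pi/2)^N$ arises, from $S={\rm diag}(\tan(\theta_j/2))$ and $R=\frac12(\one-S^2)$. So
$\pi/2$ is sharp by part (1) of the lemma, applied with two non-zero angles, and $\kappa$ is sharp by
part (4).
\end{proof}

\section{Operations that do not preserve the trace}\label{POST}

Post-selection on the outcome of a measurement gives CP maps that preserve Gaussian states only up to
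normalization. These reduce to the maps already classified.

\begin{thm}\label{POSTTHM}
In either setting, a non-zero CP map $\Phi$ on $\sM$ takes every Gaussian state to a non-negative
multiple of a Gaussian state if and only if one of the following holds.

\smallskip\noindent{\it(1)} The range of $\Phi$ lies in the span of $\{\rho_M:M\in B+\cF\}$ for some
flat $B+\cF$.

\smallskip\noindent{\it(2)} $\Phi(X)=\Psi(E^{1/2}XE^{1/2})$, where $E$ is a positive multiple of a
Gaussian state and $\Psi$ is a Gaussian preserving quantum operation.
\end{thm}

We return to exterior notation. For $\xi\in\cV$ let $\iota_\xi$ be the adjoint of multiplication by
$\xi$. The following is a form of Wick's theorem.

\begin{lm}\label{CONTR}
The map $e^{\iota_\xi}$ preserves $\cS$. For $\omega\in\cV$, the element $y=e^{\iota_\xi}e^\omega$ equals
$y_0e^{y_2/y_0}$ whenever $y_0\neq0$.
\end{lm}

\begin{proof}
Let $\xi=a\wedge b$ be simple, and let $\iota_a,\iota_b$ be the contractions by $a$ and $b$. Then
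$\iota_\xi=\iota_b\iota_a$ has square zero, and
$$
e^{\iota_\xi}e^\omega=(m-p)e^\omega\ ,\qquad m=1+(\xi,\omega)\ ,\quad
p=\iota_a\omega\wedge\iota_b\omega\ .
$$
Here $p$ is a simple element of $\cV$. Indeed, in the gauge invariant setting we may take $b=tJa$, and
then $\iota_b\omega=tJ\iota_a\omega$. For $\omega$ near $0$ the result is $me^{\omega-p/m}$. Writing a
general $\xi$ as a sum of simple elements proves the lemma for $\omega$ near $0$. The identities
$k!\,y_0^{k-1}y_{2k}=y_2^k$ are polynomial in $\omega$, so they hold everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{POSTTHM}]
Sufficiency follows from \eqref{line} and Lemma~\ref{FILTER}. For necessity, define $E\in\sM$ by
$\tau(\Phi(X))=\tau(EX)$. Then $E\geq0$ and $E\neq0$. So Lemma~\ref{DICH} applies on the open unit ball,
with $m(\omega)=(E,e^\omega)>0$. Its first alternative gives (1).

Otherwise, choose $\omega_0$ at which $D\gamma$ has a regular pair, and put
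$$
T(y)=m(\omega_0)^{-1}e^{-\gamma(\omega_0)}\Phi(e^{\omega_0}y)\ .
$$
Then $T1=1$, and there is a $\xi\in\cV$ with $T\omega=(\xi,\omega)+D\gamma_{\omega_0}(\omega)$ for all
$\omega\in\cV$. Since $e^{-\iota_\xi}\omega=\omega-(\xi,\omega)$, Lemma~\ref{CONTR} shows that
$Te^{-\iota_\xi}$ satisfies the hypotheses of Lemma~\ref{RIGID}. In particular it preserves the component
of degree $0$, so that $(Ty)_0=(e^\xi,y)$. This means that
$$
E=m(\omega_0)\,e^{-\iota_{\omega_0}}e^\xi\ .
$$
Since $E\geq0$ and $\tau(E)>0$, Lemma~\ref{CONTR} shows that $E$ is a positive multiple of a Gaussian state.

We now use operator products. By \eqref{prod}, $E=\Pi E_1$, where $\Pi$ is the projection onto a pure
Gaussian state of some $k\geq0$ of the modes, and $E_1$ is an invertible multiple of a Gaussian state of the
other modes. Let $\mathcal R$ reset those $k$ modes. That is, $\mathcal R(X)$ is $2^k\Pi$ times the tracial
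conditional expectation of $X$ onto the algebra of the other modes. This is a Gaussian preserving quantum
operation on $\sM$. It takes values in $\Pi\sM\Pi$ and fixes that algebra pointwise. Define
$$
\Psi(X)=\Phi\bigl(E_1^{-1/2}\mathcal R(X)E_1^{-1/2}\bigr)\ .
$$
Then $\Psi$ is CP and $\tau(\Psi(X))=\tau(\Pi\mathcal R(X))=\tau(X)$, so by Lemma~\ref{FILTER} it is Gaussian
preserving. The Kraus operators of $\Phi$ vanish on the kernel of $E$. Hence
$\Psi(E^{1/2}XE^{1/2})=\Phi(\Pi X\Pi)=\Phi(X)$.
\end{proof}

\section{Semigroups of quantum operations on the even algebra}\label{SEMI}

Lindblad generators with a quadratic Hamiltonian and linear jump operators are well known to preserve
Gaussian states; see for instance \cite{Pr08}. We show that on $\sE$ there are no others. In particular,
none of the unusual operations found above belongs to a Gaussian preserving semigroup.

\begin{thm}\label{SEMITHM}
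The continuous semigroups $\{\sP_t\}_{t\geq0}$, $\sP_0={\rm id}$, of Gaussian preserving quantum operations
on $\sE$ correspond one-to-one with the pairs $(G,C)$ of real operators on $V$ such that $C$ is skew and
$$
K:=\tfrac14(-G-G^\top+iC)\geq0\ .
$$
The covariance map of $\sP_t$ is
\begin{equation}\label{flow}
\gamma_t(M)=e^{tG}Me^{tG^\top}+\int_0^te^{sG}Ce^{sG^\top}\dd s\ ,
\end{equation}
and the generator is the restriction to $\sE$ of the Lindblad generator
\begin{equation}\label{lind}
\sL(X)=\tfrac18\sum_{j,k}(G-G^\top)_{jk}[c_jc_k,X]
+\sum_{j,k}K_{jk}\bigl(c_jXc_k-\tfrac12c_kc_jX-\tfrac12Xc_kc_j\bigr)\ .
\end{equation}
\end{thm}

\begin{proof}
We first compute \eqref{lind} on $\sE$ for arbitrary $(G,C)$, without assuming $K\geq0$. Identify $c_I$ with
$e_I$, and let $\varepsilon_j$ and $\iota_j$ be exterior multiplication and contraction by $e_j$. Left
multiplication by $c_j$ is $\varepsilon_j+\iota_j$. Right multiplication is $\varepsilon_j-\iota_j$ on even
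elements, and its negative on odd ones. Hence, for even $X$,
$$
c_jXc_k-\tfrac12c_kc_jX-\tfrac12Xc_kc_j
=(2\varepsilon_j\varepsilon_k-\varepsilon_j\iota_k-\varepsilon_k\iota_j)X\ ,
$$
while the first sum in \eqref{lind} acts as $\frac12\sum_{j,k}(G-G^\top)_{jk}\varepsilon_j\iota_k$. Passing to
the identification of Section~\ref{STRUCT} multiplies $\varepsilon_j\varepsilon_k$ by $-i$, and we obtain
$$
\sL=\sum_{j,k}G_{jk}\varepsilon_j\iota_k+\tfrac12\sum_{j,k}C_{jk}\varepsilon_j\varepsilon_k\ .
$$
This is the derivation induced by $G$ plus multiplication by the bivector $C$. Therefore
$e^{t\sL}\rho_M=\rho_{\gamma_t(M)}$, with $\gamma_t$ as in \eqref{flow}. If $K\geq0$, then $e^{t\sL}$ is a quantum
operation, and so it is Gaussian preserving.

Conversely, let $\{\sP_t\}$ be given. Each $\sP_t$ is invertible. The range of a flat map has dimension at most
$n$, which is less than $\dim\sE=2^{n-1}$. By Theorem~\ref{GEN}, the covariance map of $\sP_t$ is therefore
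$B_t+L_t$, where $\{L_t\}$ is a continuous semigroup of invertible linear maps. Each $L_t$ lies in the group
generated by $\Lambda^2GL(V)$, by $-1$ and, if $n=4$, by $*$. This group is a finite extension of the closed
subgroup $\Lambda^2GL(V)$, whose Lie algebra consists of the maps $M\mapsto GM+MG^\top$. Hence
$L_t=\Lambda^2e^{tG}$, and $G$ is unique because $n\geq3$. Let $C$ be the derivative of $B_t$ at $t=0$. Then the
generator of $\{\sP_t\}$ agrees with \eqref{lind} on Gaussian states, and hence on $\sE$.

It remains to show that $K\geq0$. Let $\Pi_\pm$ be the two parity projections. For $X\in\Pi_+\sE\Pi_+$,
$$
\sum_{j,k}K_{jk}c_jXc_k=\Pi_-\sL(X)\Pi_-=\lim_{t\downarrow0}t^{-1}\Pi_-\sP_t(X)\Pi_-\ ,
$$
so the left side is a CP map of $X$. The operators $c_j\Pi_+$ are linearly independent, since $\Pi_+-\Pi_-$ is a
multiple of $c_1\cdots c_n$ and $n-1\neq1$. By Choi's criterion, $K\geq0$.
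\end{proof}

\appendix

\section{Linear maps that preserve simple bivectors}\label{LIN}

Lemma~\ref{LINEAR} is a result of a classical kind on linear preservers; see \cite{We64,CT04} and
\cite[Section 2]{C26} for non-degenerate cases. We give a proof because we must allow a kernel. We use the
standard descriptions of two groups. The linear maps that preserve the Pfaffian on $\Lambda^2\R^4$ up to a
non-zero factor are $\pm\Lambda^2A_0$ and $\pm*\Lambda^2A_0$, with $A_0\in GL_4(\R)$. Those that preserve the
determinant on Hermitian $2\times2$ matrices up to a non-zero factor are $X\mapsto\pm S_0XS_0^*$ and
$X\mapsto\pm S_0X^TS_0^*$, with $S_0$ invertible.

\begin{proof}[Proof of Lemma~\ref{LINEAR}]
Fix a regular pair, and let $U,U'$ be as in Lemma~\ref{FOUR}. By \eqref{simil}, the restriction
$L:\cV_U\to\cV_{U'}$ has one of the forms just listed.

\emph{The general setting.} Since $a\wedge(b+d)$ is simple, $L(a\wedge b)L(a\wedge d)=0$. So
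$L(a\wedge b)L(c\wedge d)$ is alternating in its four arguments, and in particular
\begin{equation}\label{swap}
L(v\wedge v')L(u\wedge u')=-L(u\wedge v')L(v\wedge u')\ .
\end{equation}

Suppose first that, after a change of sign if necessary, $L=\Lambda^2A_0$ on $\Lambda^2U$. Fix $v\in V$. For
$u,u'\in U$ we have $L(u\wedge v)\wedge A_0u\wedge A_0u'=0$. A non-zero trivector cannot be annihilated by four
independent vectors, so
\begin{equation}\label{star}
L(u\wedge v)\wedge A_0u=0\qquad\text{for all }u\in U\ .
\end{equation}
Let $u_1,\dots,u_4$ be a basis of $U$, and complete the vectors $f_i=A_0u_i$ to a basis of $V$. By \eqref{star},
$L(u_i\wedge v)=f_i\wedge w_i$ for some $w_i$, and polarizing \eqref{star} gives
$f_i\wedge f_j\wedge(w_i-w_j)=0$. Thus the $\ell$th coordinate of $w_i$ is the same for all $i\neq\ell$. Hence there
is a unique $w$ with $L(u_i\wedge v)=f_i\wedge w$ for all $i$. Setting $Av=w$ defines a linear extension of $A_0$,
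and $L=\Lambda^2A$ on $U\wedge V$. Both $L$ and $\Lambda^2A$ satisfy \eqref{swap}. Taking $u,u'\in U$ there shows
that $(L-\Lambda^2A)(v\wedge v')$ annihilates $\Lambda^2U'$. By Lemma~\ref{FOUR}(1), $L=\Lambda^2A$.

Suppose next that $L=\pm*\Lambda^2A_0$ on $\Lambda^2U$, where $*$ is the Hodge star of $U'$. For $0\neq u\in U$ we
then have $L(u\wedge U)=\Lambda^2W$, with $W\subset U'$ of dimension three. For any $v\in V$, the bivector
$L(u\wedge v)$ annihilates $\Lambda^2W$, and therefore lies in $\Lambda^2W$. Hence
$L(U\wedge V)\subset\Lambda^2U'$. By \eqref{swap}, multiplication by $L(v\wedge v')$ maps $\Lambda^2U'$ into
$\Lambda^4U'$. By non-degeneracy it agrees there with multiplication by some element of $\Lambda^2U'$, and by
Lemma~\ref{FOUR}(1) the two bivectors are equal. So $L$ takes all its values in $\Lambda^2U'$. The previous case now
applies to $*L$, and gives $L=\pm*\Lambda^2A_1$ with $A_1:V\to U'$ onto. A reflection of $U'$ anticommutes with $*$,
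so the sign can be absorbed. This is the Hodge type.

\emph{The gauge invariant setting.} After composing $L$ with the transpose and changing its sign, as needed, we may
assume that $L(X)=S_0XS_0^*$ on $\cV_U$, where $U$ is now a complex plane. The complexification of $\cV$ is
$\cH_1\wedge\overline{\cH_1}$, with $|x\rangle\langle y|$ corresponding to a fixed multiple of $x\wedge\bar y$. The
identity $L(x\wedge\bar x)^2=0$ is polynomial in $x$ and $\bar x$, so $L(x\wedge\bar y)^2=0$ for all $x,y$. Hence
$L(x\wedge\bar y)L(x'\wedge\bar y')$ is alternating in $x,x'$, and also in $y,y'$.

Fix $v\in\cH_1$. For $u,u'\in U$ it follows that $L(v\wedge\bar u)\wedge S_0u'\wedge\overline{S_0u}=0$. So the
element $L(v\wedge\bar u)\wedge\overline{S_0u}$ of $\cH_1\otimes\Lambda^2\overline{\cH_1}$ is annihilated by two
independent vectors of $\cH_1$, and must vanish. Thus $L(v\wedge\bar u)=w\wedge\overline{S_0u}$ for some $w\in\cH_1$.
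By additivity in $u$, and since $U$ has complex dimension two, $w$ does not depend on $u$. Setting $Sv=w$ defines a
linear extension of $S_0$. Since $L$ is real, we also have $L(u\wedge\bar v)=Su\wedge\overline{Sv}$. Finally, the
identity
$$
L(v\wedge\bar v')L(u\wedge\bar u')=-L(u\wedge\bar v')L(v\wedge\bar u')
$$
shows that $L(v\wedge\bar v')-Sv\wedge\overline{Sv'}$ annihilates $\cV_{U'}$. Its real and imaginary parts vanish by
Lemma~\ref{FOUR}(1), so $L(X)=SXS^*$ on all of $\cV$.
\end{proof}

\end{document}
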